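\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\gh}{\mathfrak{h}}
\newcommand{\Ei}{E_\infty}
\newcommand{\Hi}{H_\infty}
\newcommand{\Hh}{\widehat{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{{\bf 1}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

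\title[Van der Waals interaction between two arbitrary atoms]{Concavity and derivatives of all orders of the van der Waals interaction between two arbitrary atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the interaction energy $W(r)$ of two atoms at a large distance $r$, with spin, and with no assumption on their ground states or on the distribution of the electrons at dissociation. We prove that $W$ is strictly increasing and strictly concave for large $r$, and that its complete asymptotic expansion can be differentiated term by term to give that of the force. The same is true for the derivatives of all orders, outside a set of distances whose part beyond $r$ has measure $O(e^{-\sqrt r/2})$. For electrons of spin $1/2$ and irreducible ground state eigenspaces, no distance has to be excluded if one-sided derivatives are used. We also give a necessary and sufficient condition for the decay $r^{-6}$.
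\end{abstract}

\maketitle

\section{Introduction and main results}

Two distant atoms attract each other although neither carries a net charge. London~\cite{Lo} traced this attraction back to correlations between the fluctuating dipoles of the two electron clouds, and predicted an energy proportional to $-r^{-6}$ at distance $r$. What acts on the nuclei, however, is the derivative of this energy, and an asymptotic formula for a function gives no control on its derivatives.

The purpose of this paper is to obtain such a control for every pair of atoms, in the Born--Oppenheimer approximation. The main difficulty is that atomic ground states are in general degenerate, so that many potential curves come together at infinity and may cross.

Let us set up the problem. Let $N_1,N_2\geq1$ be the atomic numbers, $N=N_1+N_2$, and let $q\geq1$ be the number of spin states ($q=2$ for electrons). We put $\gh_n=\bigwedge^nL^2(\R^3,\C^q)$ and $\gh_0=\C$. With the nuclei at $0$ and $re_1$, where $e_1=(1,0,0)$, the Hamiltonian on $\gh_N$ is
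\begin{equation*}
H(r)=\sum_{i=1}^N\Big(-\Delta_{x_i}-\frac{N_1}{|x_i|}-\frac{N_2}{|x_i-re_1|}\Big)+\sum_{i<j}\frac1{|x_i-x_j|}+\frac{N_1N_2}{r}.
\end{equation*}
An ion with nuclear charge $Z$ and $n$ electrons is described on $\gh_n$ by
\begin{equation*}
h_{Z,n}=\sum_{i=1}^n\Big(-\Delta_{x_i}-\frac Z{|x_i|}\Big)+\sum_{i<j}\frac1{|x_i-x_j|},\qquad E_{Z,n}=\min\spec h_{Z,n},
\end{equation*}
with $h_{Z,0}=0$. All the ways of sharing the electrons between two infinitely distant nuclei are collected in the operator
\begin{equation*}
\Hi=\bigoplus_{m=-N_2}^{N_1}\big(h_{N_1,N_1-m}\otimes1+1\otimes h_{N_2,N_2+m}\big)
\end{equation*}
on $\gh_\infty=\bigoplus_m\gh_{N_1-m}\otimes\gh_{N_2+m}$. Morgan and Simon~\cite{MoS} showed that $E(r)=\min\spec H(r)$ converges, as $r\to\infty$, to
\begin{equation}\label{eq:Einf}
\Ei=\min\spec\Hi=\min_{m}\big\{E_{N_1,N_1-m}+E_{N_2,N_2+m}\big\}.
\end{equation}
The object of our study is the interaction energy
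\begin{equation*}
\boxed{W(r)=E(r)-\Ei.}
\end{equation*}
We will see in Lemma~\ref{lem:gap} that $\Ei$ is a discrete eigenvalue of $\Hi$. We call $G$ its eigenspace, $P$ the orthogonal projection onto $G$, and $R^\bot=(\Hi-\Ei)^{-1}(1-P)$ the reduced resolvent. It is customary to assume that
\begin{equation}\label{eq:neutral}
\text{the minimum in \eqref{eq:Einf} is attained only at $m=0$.}
\end{equation}
Then $G=G_1\otimes G_2$, where $G_j$ is the ground state eigenspace of the neutral atom $h_{N_j,N_j}$. We do \emph{not} assume \eqref{eq:neutral} unless we say so.

On the $m$th summand of $\gh_\infty$ we write $z_1,\dots,z_N$ for the positions of the electrons relative to their own nucleus. The interaction of the two ions at distance $1/w$ is
\begin{multline}\label{eq:I}
I(w)=w\Big(N_1N_2-N_2\sum_{i}v(-wz_i)-N_1\sum_{j}v(wz_j)\\
+\sum_{i,j}v\big(w(z_j-z_i)\big)\Big),
\end{multline}
where $i\leq N_1-m<j$ and $v(u)=(1+2u\cdot e_1+u\cdot u)^{-1/2}$. Its Taylor series $\sum_{n\geq1}f_nw^n$ is the multipole expansion. The $f_n$ are polynomials in $z$, and $f_1=-m^2$. For $m=0$ we have $f_1=f_2=0$, and $f_3$ is the dipole--dipole interaction. Under \eqref{eq:neutral} we define
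\begin{equation*}
\boxed{\sigma=\max_{\Psi\in G,\ \|\Psi\|=1}\langle f_3\Psi,R^\bot f_3\Psi\rangle,}
\end{equation*}
and the van der Waals--London law is the statement that $W(r)\sim-\sigma r^{-6}$.

We next recall what is known. Asymptotic series in $1/r$ for the energy go back to Ahlrichs~\cite{Ah} and to Morgan and Simon~\cite{MoS}. Lieb and Thirring~\cite{LT} proved that $W(r)\leq-cr^{-6}$ for large $r$ and all atoms. Anapolitanos and Sigal~\cite{AS} derived the van der Waals--London law from \eqref{eq:neutral} when both $G_j$ are \emph{irreducible}, that is, irreducible under a group of unitary transformations of the spin variables alone. Under the same conditions, Barbaroux, Hartig, Hundertmark and Vugalter~\cite{BHHV} computed the energy up to $O(r^{-10})$, also for a pseudo-relativistic kinetic energy. For molecules and their multipoles, see~\cite{Le,AL,AOZ}. Concerning derivatives, Anapolitanos, Lewin and Roth proved the following.

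\begin{theorem}[\cite{ALR}]\label{thm:old}
Assume \eqref{eq:neutral}. If $q=1$ and $\dim G_1=\dim G_2=1$, then
\begin{equation}\label{eq:old}
\frac{d^k}{dr^k}\Big(W(r)+\frac\sigma{r^6}\Big)=O\Big(\frac1{r^{7+k}}\Big)\qquad\text{for }k=0,1,2.
\end{equation}
If $q\geq1$ and one of the $G_j$ is irreducible, then \eqref{eq:old} holds for $k=0$, and $W$ is strictly increasing for large $r$.
\end{theorem}

For two hydrogen atoms, Canc\`es, Coyaud and Scott~\cite{CCS} later expanded the force $W'$ to all orders. The authors of~\cite{ALR} left open the removal of their assumptions on spin and irreducibility, and identified eigenvalue crossings as the obstacle. Our first theorem has none of the assumptions of Theorem~\ref{thm:old}. The subscripts $\pm$ denote right and left derivatives.

\begin{theorem}[Arbitrary atoms]\label{thm:main}
Let $N_1,N_2,q\geq1$. There exist an integer $1\leq p\leq6$, real numbers $(a_n)_{n\geq p}$ with $a_p<0$, constants $R,C,c>0$ and a decomposition $W=W_0+J$ such that the following holds for $r\geq R$.
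\begin{enumerate}
\item[(i)] $W_0$ is real-analytic and, for all integers $K,k\geq0$,
\begin{equation}\label{eq:main1}
\bigg|\frac{d^k}{dr^k}\Big(W_0(r)-\sum_{p\leq n<K}\frac{a_n}{r^n}\Big)\bigg|\leq\frac{C^{K+k+1}\,K!\,k!}{r^{K+k}}.
\end{equation}
\item[(ii)] $J'_\pm$ exist at every point, the distribution $J''$ is a measure, and
\begin{equation}\label{eq:main2}
|J(r)|+|J'_\pm(r)|+|J''|\big([r,\infty)\big)\leq Ce^{-cr},\qquad J''\leq Ce^{-cr}.
\end{equation}
\item[(iii)] There is a set $\cZ\subset[1,\infty)$, possibly empty, with $\sum_{t\in\cZ}t^{-1-\eps}<\infty$ for every $\eps>0$, outside of which $J$ is real-analytic and
\begin{equation}\label{eq:main3}
|J^{(k)}(r)|\leq\frac{C\,k!\,e^{-cr}}{\min\{1,\dist(r,\cZ)\}^k}\qquad\text{for all }k\geq0.
\end{equation}
\end{enumerate}
Moreover, $W$ is strictly increasing and strictly concave on $[R,\infty)$.
\end{theorem}

In particular, for every $K$ the formula
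\begin{equation}\label{eq:termwise}
\boxed{W^{(k)}_\pm(r)=\frac{d^k}{dr^k}\sum_{p\leq n<K}\frac{a_n}{r^n}+O\Big(\frac1{r^{K+k}}\Big)}
\end{equation}
holds for all large $r$ if $k\leq1$. For arbitrary $k$ it holds outside the set $\cN=\{r:\dist(r,\cZ)<e^{-\sqrt r}\}$. Since $\cZ$ has $O(r^{1+\eps})$ points below $r$, the measure of $\cN\cap[r,\infty)$ is $O(e^{-\sqrt r/2})$.

The leading power $p$ is determined by the permanent multipoles of the atoms. Let $\cH_l$ be the space of harmonic polynomials on $\R^3$ which are homogeneous of degree $l$.

\begin{definition}[Multipole order]\label{def:ell}
For $Y\in\cH_l$, let $\cM_{j,l}(Y)$ be the compression to $G_j$ of the multiplication by $\sum_{i=1}^{N_j}Y(z_i)$. The \emph{multipole order} $\ell_j$ is the smallest $l\geq1$ with $\cM_{j,l}\neq0$, and $\ell_j=\infty$ if there is none.
\end{definition}

\begin{theorem}[Leading term]\label{thm:lead}
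The coefficient $a_p$ is the lowest eigenvalue of the operator $M_p$ on $G$, where
\begin{equation}\label{eq:Mp}
M_n=Pf_nP\quad(n\leq5),\qquad M_6=Pf_6P-Pf_3R^\bot f_3P.
\end{equation}
If \eqref{eq:neutral} fails, then $p=1$. If \eqref{eq:neutral} holds, then
\begin{equation*}
p=\min\{\ell_1+\ell_2+1,\,6\}.
\end{equation*}
Hence $W(r)=O(r^{-6})$ if and only if \eqref{eq:neutral} holds and $\ell_1+\ell_2\geq5$. If \eqref{eq:neutral} holds and $\ell_1+\ell_2\geq6$, then $a_6=-\sigma$. An irreducible $G_j$ has $\ell_j=\infty$.
\end{theorem}

Symmetry often makes the set $\cN$ unnecessary. All our operators commute with $\Gamma=O(2)\times SU(q)$, where $O(2)$ consists of the orthogonal maps of $\R^3$ which fix $e_1$, and $SU(q)$ rotates all the spins simultaneously. We put $G_*=\ker(M_p-a_p)\subset G$.

\begin{theorem}[Expansion at all large distances]\label{thm:sym}\
\begin{enumerate}
\item[(i)] Assume that no irreducible representation of $\Gamma$ occurs more than once in $G_*$. Then, for large $r$, $W$ is the minimum of finitely many real-analytic functions satisfying \eqref{eq:main1}, and \eqref{eq:termwise} holds for all $k,K$ and all large $r$.
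\item[(ii)] If $G_*$ is irreducible under $\Gamma$, then $W$ itself is real-analytic for large $r$ and satisfies \eqref{eq:main1}.
\item[(iii)] Let $q\leq2$ and assume \eqref{eq:neutral}. If $G_1$ is irreducible under $SU(q)$, and $G_2$ is irreducible under $SO(3)\times SU(q)$, then {\rm(i)} applies and
\begin{equation}\label{eq:spin}
W^{(k)}_\pm(r)=(-1)^{k+1}\frac{(k+5)!}{5!}\,\frac\sigma{r^{6+k}}+O\Big(\frac1{r^{8+k}}\Big)\qquad\text{for all }k\geq0.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}\rm
These results contain Theorem~\ref{thm:old}. In its spinless case $\dim G=1$, so that both (ii) and (iii) apply. Part (iii) extends \eqref{eq:old} to spin $1/2$ and to all $k$, and it allows one atom to have any orbital angular momentum.
\end{remark}

\begin{remark}\rm
If each $G_j$ consists only of even or only of odd functions, then $\cM_{j,l}=0$ for odd $l$. Under \eqref{eq:neutral} there are then just two cases. Either both atoms have a quadrupole and $p=5$, which is the situation considered by Knipp~\cite{Kn}, or $W(r)\sim-\sigma r^{-6}$.
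\end{remark}

\begin{remark}[What remains open]\rm
We do not prove that $\cZ$ can be taken finite, that is, that $W$ is smooth near infinity for every pair of atoms. Our bound on $\cZ$ comes from analyticity in all sectors $|\arg r|<\theta<\pi/2$, and its exponent cannot be lowered on this ground alone. Indeed, the functions $\pm e^{-r}\sin(r^{1-\eps})$ are holomorphic and exponentially small in these sectors, and they cross about $r^{1-\eps}$ times below $r$. By \eqref{eq:main2}, however, the jumps of the force beyond the distance $r$ add up to $O(e^{-cr})$.
\end{remark}

\begin{remark}[Method]\rm
Symmetric functions of the low eigenvalues of $H(r)$ are insensitive to crossings. We continue them to complex $r$ by scaling, and $W_0$ is the mean of those eigenvalues which have the same asymptotic series as $W$. Concavity follows by touching $W$ from above with an analytic Rayleigh quotient, and $\cZ$ comes from the zeros of a discriminant.

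Several ingredients are classical. Scaling was used by Narnhofer and Thirring~\cite{NT} to show that $r^2E(r)$ is concave. Together with an expansion of $W$ to all orders this already yields one for $W'_\pm$, but it only bounds $W''$ from above by $O(r^{-2})$. Complex dilations are due to Aguilar, Balslev and Combes~\cite{AC,BC}. The localization in Section~\ref{sec:matrix} follows the geometric method of~\cite{MoS}. The reduction of a degenerate asymptotic problem to a matrix, and its splitting order by order, are in the spirit of Hunziker and Pillet~\cite{HP}. That an expansion along one ray propagates to a sector is a principle of Fruchard and Zhang~\cite{FZ}. Averaging over rotations to obtain the sign of $a_p$ is the idea of~\cite{LT}.
\end{remark}

\subsection*{Notation}
The constants $C,c>0$ may depend on $N_1,N_2,q$ and change from line to line. Each of the operators $h_{Z,n}$, $\Hi$, $H(r)$ has the form $B=T+V$, with $T=-\Delta$, a Coulomb potential $V$ and domain $H^2$. We write
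$$B^\theta=e^{-2i\theta}T+e^{-i\theta}V.$$
By Hardy's inequality $V$ is infinitesimally $T$-bounded, so that
\begin{equation}\label{eq:elliptic}
\|\psi\|_{H^2}\leq C\big(\|B^\theta\psi\|+\|\psi\|\big),\qquad\|\psi\|_{H^1}^2\leq2\langle\psi,B\psi\rangle+C\|\psi\|^2,
\end{equation}
uniformly in $\theta\in\R$ and $r\geq1$. We use the sectors
$$S(\theta,R)=\{|r|>R,\ |\arg r|<\theta\},\qquad\Sigma(\theta,\eps)=\{0<|w|<\eps,\ |\arg w|<\theta\}.$$
On $\gh_n\otimes\gh_{N-n}$, the unitary $\tau_r$ translates the last $N-n$ electrons by $re_1$.

\section{The effective matrix}\label{sec:matrix}

In this section $r$ is real. We approximate the low eigenvalues of $H(r)$ by those of matrices which are holomorphic in $w=1/r$ near $0$.

\subsection{The separated atoms}

The first lemma is known, compare~\cite{Le}.

\begin{lemma}\label{lem:gap}
If $m$ is a minimizer in \eqref{eq:Einf}, then the ground state energies of both ions are discrete eigenvalues. Hence $d=\dim G$ is finite and positive, and $\Hi\geq\Ei+\gamma$ on $G^\bot$ for some $\gamma>0$.
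\end{lemma}

\begin{proof}
By the HVZ theorem the essential spectrum of $h_{Z,n}$, $n\geq1$, is $[E_{Z,n-1},\infty)$, and by Zhislin's theorem $E_{Z,n}<E_{Z,n-1}$ for $1\leq n\leq Z$; see~\cite{Zh,Le2}. So only a negative ion has to be discussed. If, say, $m\geq1$, then comparison with $m-1$ gives
$$E_{N_2,N_2+m}-E_{N_2,N_2+m-1}\leq E_{N_1,N_1-m+1}-E_{N_1,N_1-m}<0.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:loc}
For $r\geq1$ there is an isometry $\Lambda_r:\gh_N\to\gh_\infty$, preserving $H^2$, such that for all $\theta\in\R$
\begin{equation}\label{eq:loc}
\big\|\big(\Hi^\theta\Lambda_r-\Lambda_rH(r)^\theta\big)\psi\big\|\leq Cr^{-1}\|\psi\|_{H^1}.
\end{equation}
For large $r$, the spectral projection $P_r$ of $H(r)$ on $(-\infty,\Ei+\gamma/2]$ has rank at most $d$.
\end{lemma}

\begin{proof}
Let $g:\R\to[0,1]$ be smooth, with $g=1$ on $(-\infty,0]$ and $g=0$ on $[1/3,\infty)$. Put $t_i=(N+1)x_i\cdot e_1/r$ and, for $A\subset\{1,\dots,N\}$,
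$$g_A=\sum_{k=0}^N\ \prod_{i\in A}g(t_i-k)\prod_{j\notin A}g(k+1-t_j),\qquad\chi_A=g_A\Big(\sum_{A'}g_{A'}^2\Big)^{-1/2}.$$
At each point, one of the $N+1$ intervals $(k,k+1)$ contains no $t_i$, so that some $g_A$ is at least $1$. Thus $\chi_A$ is smooth, its first and second derivatives are $O(1/r)$, and $\sum\chi_A^2=1$. On the support of $\chi_A$, the first nucleus and the electrons in $A$ are at distance at least $r/(3N+3)$ from all the other particles. The interaction between these two groups is therefore $O(1/r)$ there.

We define the component of $\Lambda_r\psi$ in $\gh_n\otimes\gh_{N-n}$ as $\binom Nn^{1/2}\tau_r^{-1}\chi_{\{1,\dots,n\}}\psi$. Since $\|\chi_A\psi\|$ depends only on the cardinality of $A$, this is an isometry, and \eqref{eq:loc} follows from Leibniz' rule.

The condition $\Lambda_r\psi\perp G$ defines a subspace of codimension at most $d$. On it, \eqref{eq:loc} gives
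$$\langle\psi,H(r)\psi\rangle\geq(\Ei+\gamma)\|\psi\|^2-Cr^{-1}\|\psi\|^2_{H^1}.$$
We conclude by \eqref{eq:elliptic} and the min-max principle.
\end{proof}

\subsection{Definition of the matrix}

Let $\Omega_L=\{\max_i|z_i|\leq L/8\}$. The function $v$ in \eqref{eq:I} is holomorphic near $\{u\in\C^3:|u|\leq1/4\}$. Hence $I_L(w)=\1_{\Omega_L}I(w)$ is a holomorphic family of bounded operators on $\gh_\infty$ for $|w|<1/L$, with $\|I_L(w)\|\leq C|w|$. We put $H_L(w)=\Hi+I_L(w)$ and always take $L\geq L_0$, with $L_0$ large enough. Then the resolvent of $H_L(w)$ is uniformly bounded on the circle $|\zeta-\Ei|=\gamma/2$, and the associated Riesz projection satisfies $\Pi_L(w)=P+O(|w|)$. With $X_L=(P\Pi_LP|_G)^{-1/2}$, defined by the binomial series, we set
\begin{equation}\label{eq:ML}
M_L(w)=X_LP(H_L-\Ei)\Pi_LPX_L=X_LPI_L\Pi_LPX_L.
\end{equation}
This is a holomorphic family of operators on $G$, with $\|M_L(w)\|\leq C|w|\leq\gamma/4$. For real $w$, the map $\Phi_L=\Pi_LX_L$ is unitary from $G$ onto $\Ran\Pi_L$, the matrix $M_L$ is Hermitian, and
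\begin{equation}\label{eq:intertwine}
(H_L-\Ei)\Phi_L=\Phi_LM_L.
\end{equation}

\begin{lemma}\label{lem:ML}
For $L\geq L_0$ we have
\begin{equation}\label{eq:diff}
\|M_{2L}(w)-M_L(w)\|\leq Ce^{-cL}\qquad\text{for }|w|<1/(2L).
\end{equation}
For $r>L_0$ the projection $P_r$ has rank $d$. Let $\lambda_1(r)\leq\dots\leq\lambda_d(r)$ be the eigenvalues of $H(r)-\Ei$ on its range, so that $W=\lambda_1$. For all $r>L\geq L_0$ there is a unitary $U:G\to\Ran P_r$, intertwining the actions of $\Gamma$, with
\begin{equation}\label{eq:approx}
\|U^*(H(r)-\Ei)U-M_L(1/r)\|\leq Ce^{-cL}.
\end{equation}
\end{lemma}

\begin{proof}
We first use the argument of Combes and Thomas~\cite{CT}. Let $\varphi=a(1+|z|^2)^{1/2}$. Conjugation by $e^\varphi$ adds to $\Hi$ the operator $2\nabla\varphi\cdot\nabla+\Delta\varphi-|\nabla\varphi|^2$, which is $O(a)$ from $H^2$ to $L^2$. The same is true, uniformly in $0<\eps\leq1$, for the bounded weights $\varphi/(1+\eps\varphi)$. Fixing a small $a>0$ and letting $\eps\to0$, we find that $e^\varphi(\Hi-\zeta)^{-1}e^{-\varphi}$ is bounded from $L^2$ to $H^2$, uniformly on our circle. Integration over $\zeta$ gives $e^\varphi G\subset H^2$, because $Pe^{-\varphi}$ has range $G$. As $I_L$ commutes with $e^\varphi$, the Neumann series yields
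\begin{equation}\label{eq:decay}
\|e^\varphi(H_L(w)-\zeta)^{-1}P\|_{L^2\to H^2}\leq C,\qquad\|e^\varphi\Pi_L(w)P\|_{L^2\to H^2}\leq C.
\end{equation}
Now $I_{2L}-I_L$ is bounded and vanishes for $|z|<L/8$. Thus $P(I_{2L}-I_L)$ is $O(e^{-cL})$, and so is $(\Pi_{2L}-\Pi_L)P$, by \eqref{eq:decay} and the resolvent identity. Inserting this in \eqref{eq:ML} proves \eqref{eq:diff}.

Let $r>L$, $w=1/r$, and let $\cQ$ be the orthogonal projection onto antisymmetric functions. For $\phi\in\gh_\infty$ supported in $\Omega_L$, with components $\phi_n\in\gh_n\otimes\gh_{N-n}$, we put
$$\Theta\phi=\sum_n\binom Nn^{1/2}\cQ\,\tau_r\phi_n.$$
Different assignments of the electrons to the nuclei give disjoint supports, so $\Theta$ is isometric. Moreover $H(r)\Theta\phi=\Theta H_L(w)\phi$ if $\phi\in H^2$. Let $\xi_L=\prod_i\xi(|z_i|/L)$, where $\xi$ is smooth, equal to $1$ on $[0,1/16]$ and to $0$ on $[1/8,\infty)$. By \eqref{eq:intertwine} and \eqref{eq:decay}, the map $\Psi=\Theta\xi_L\Phi_L:G\to\gh_N$ satisfies
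\begin{equation}\label{eq:quasi}
\Psi^*\Psi=1+O(e^{-cL}),\qquad(H(r)-\Ei)\Psi=\Psi M_L+O(e^{-cL}).
\end{equation}
If $\mu$ is an eigenvalue of $M_L$, then $H(r)-\Ei-\mu\geq\gamma/4$ on $\Ran(1-P_r)$. Applying \eqref{eq:quasi} to an eigenbasis of $M_L$, we get $(1-P_r)\Psi=O(e^{-cL})$. Hence $P_r\Psi$ is injective, and by Lemma~\ref{lem:loc} its range is $\Ran P_r$. The map $U=P_r\Psi(\Psi^*P_r\Psi)^{-1/2}$ is therefore unitary, and \eqref{eq:quasi} gives \eqref{eq:approx}. All the maps used in its construction intertwine the actions of $\Gamma$.
\end{proof}

\subsection{Expansion of the eigenvalues}

From now on $L$ and $L'$ are \emph{dyadic}, that is, of the form $2^jL_0$ with $j\geq0$. Let $F_L$ be either $M_L$ or $\tr(M_L^k)$ for a fixed $k$. In both cases $F_L$ is bounded and satisfies \eqref{eq:diff}. We write $F_L=F_{L_0}+\sum_{L'<L}(F_{2L'}-F_{L'})$ and use Cauchy's estimate on discs of radius $1/(4L')$. Since $x^ne^{-cx/2}\leq(2/c)^nn!$, we obtain for $|w|\leq1/(2L)$
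\begin{equation}\label{eq:gevL}
\|F_L^{(n)}(w)\|\leq Cn!\sum_{L'}(4L')^ne^{-cL'}\leq C^{n+1}n!^2,
\end{equation}
uniformly in $L$ and $n$. The tail of the same sum shows that the Hermitian matrices
\begin{equation}\label{eq:Mn}
M_n=\lim_{L\to\infty}M_L^{(n)}(0)/n!
\end{equation}
exist, the error being $O(e^{-cL/2})$ for each $n$. We will check in Section~\ref{sec:lead} that this notation agrees with \eqref{eq:Mp} for $n\leq p$. Choose $L$ with $r/4<L\leq r/2$. Taylor's formula, \eqref{eq:gevL} and \eqref{eq:approx} give, for each $K$,
\begin{equation}\label{eq:eig}
\lambda_j(r)=\Big(j\text{th eigenvalue of }\sum_{1\leq n<K}M_nr^{-n}\Big)+O(r^{-K}).
\end{equation}
By Rellich's theorem~\cite[Thm.~II.6.1]{Ka}, the eigenvalues of a Hermitian matrix depending analytically on a real parameter $w$ can be labelled so as to be analytic near $w=0$. Their order does not change for small $w>0$. It follows that each $\lambda_j$ has an asymptotic expansion with real coefficients,
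\begin{equation}\label{eq:series}
\lambda_j(r)\sim\sum_{n\geq0}a_{j,n}r^{-n},\qquad a_{j,0}=0.
\end{equation}
We set $a_n=a_{1,n}$.

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Complex distances}

Write $H(1)=T+V_1$. For $r>0$, a dilation shows that $H(r)$ is unitarily equivalent to
$$\Hh(r)=r^{-2}T+r^{-1}V_1.$$
This is a holomorphic family of type (A) for $r\in\C\setminus\{0\}$, in the sense of~\cite[Ch.~VII]{Ka}, and $\Hh(\rho e^{i\theta})$ is unitarily equivalent to $H(\rho)^\theta$.

Let $|\theta|<\pi/2$. The adjoint of $B^\theta$ is its complex conjugate. Hence $B^\theta-\zeta$ is invertible as soon as it is bounded from below. Likewise it is Fredholm of index $0$, unless there is a \emph{singular sequence}: $\|\psi_k\|=1$, $\psi_k\rightharpoonup0$ and $(B^\theta-\zeta)\psi_k\to0$. In particular, the spectrum lies in the closure of the numerical range, and $e^{i\theta}B^\theta=e^{-i\theta}T+V$ is m-sectorial, with a sector of half-angle less than $\pi/2$ around the positive real direction. For two such operators, Ichinose's lemma~\cite[Sec.~XIII.9]{RS} states that the spectrum of the closure of $B_1\otimes1+1\otimes B_2$ is $\spec B_1+\spec B_2$.

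Let $\cC_\theta=\{s+te^{-2i\theta}:s,t\geq0\}$, a closed convex cone which contains $e^{-i\theta}$. The next lemma is a weak form of the Balslev--Combes theorem~\cite{BC}. We include a proof because we need it on the antisymmetric subspace.

\begin{lemma}\label{lem:BC}
For $n\geq1$ and $|\theta|<\pi/2$,
$$\spec h_{Z,n}^\theta\subset\spec_{\rm disc}h_{Z,n}\ \cup\ (E_{Z,n-1}+\cC_\theta).$$
Consequently $\Hi^\theta$ has no spectrum in $\{0<|\zeta-\Ei|<\gamma\cos\theta\}$.
\end{lemma}

\begin{proof}
The inclusion implies $\spec h^\theta_{Z,n}\subset E_{Z,n}+\cC_\theta$, which is also true for $n=0$. We argue by induction on $n$. Let $\zeta\notin E_{Z,n-1}+\cC_\theta$ and suppose that there is a singular sequence $\psi_k$. By \eqref{eq:elliptic} it is bounded in $H^2$, hence it tends to $0$ in $H^1_{\rm loc}$.

For $A\subsetneq\{1,\dots,n\}$ consider the open subset of the unit sphere of $\R^{3n}$ where $x_j\neq0$ and $|x_j|>|x_i|$ for all $j\notin A$, $i\in A$. These sets cover the sphere. Take a subordinate smooth partition of unity and sum each of its members over the permutations which preserve the corresponding $A$. Extend these functions homogeneously of degree $0$ and cut them off radially near the origin. We obtain bounded smooth functions $\eta_A\geq0$ with $\sum\eta_A\geq1$ for $|x|\geq1$. Their derivatives are $O(1/|x|)$. On the support of $\eta_A$, so is the interaction of the electrons outside $A$ with the nucleus and with the electrons in $A$. For some $A$, the sequence $\eta_A\psi_k$ does not tend to $0$, and this shows that $\zeta$ is in the spectrum of
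$$h^\theta_{Z,|A|}\otimes1+1\otimes h^\theta_{0,n-|A|}.$$
The potential in $h_{0,n-|A|}$ is non-negative, so the numerical range of $h^\theta_{0,n-|A|}$ lies in $\cC_\theta$. By Ichinose's lemma and the induction hypothesis, $\zeta\in E_{Z,|A|}+\cC_\theta\subset E_{Z,n-1}+\cC_\theta$, a contradiction.

Thus $h^\theta_{Z,n}-\zeta$ is Fredholm on the complement of $E_{Z,n-1}+\cC_\theta$. This set is connected and meets the resolvent set, so the spectrum in it consists of isolated eigenvalues of finite algebraic multiplicity~\cite[Sec.~IV.5]{Ka}. Fix $\zeta$ in this set. The same conclusion applies near $\zeta$ to $h^t_{Z,n}$ for all $t$ between $0$ and $\theta$, because $\cC_t\subset\cC_\theta$. Near each such $t$, the characteristic polynomial of the part of $h_{Z,n}^t$ inside a small circle around $\zeta$ is holomorphic in $t\in\C$. It does not depend on $\Im t$, by dilation, and is therefore locally constant. Hence the multiplicity of $\zeta$ is the same for $t=\theta$ and for $t=0$, which proves the inclusion.

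By Ichinose's lemma, every point of $\spec\Hi^\theta$ has the form $\mu_1+\mu_2+\zeta$, where $\mu_1,\mu_2$ are in the spectra of two complementary ions, $\zeta\in\cC_\theta$, and $\zeta=0$ if both $\mu_i$ are discrete eigenvalues. By Lemma~\ref{lem:gap}, such a point equals $\Ei$ or lies in $\Ei+\gamma+\cC_\theta$. It remains to note that $\Re(e^{i\theta}\zeta)\geq\gamma\cos\theta$ for $\zeta\in\gamma+\cC_\theta$.
\end{proof}

\begin{lemma}\label{lem:holo}
For every $\theta_0<\pi/2$ there is an $R$ such that each power sum $s_k(r)=\sum_{j=1}^d\lambda_j(r)^k$ has a bounded holomorphic extension to $S(\theta_0,R)$.
\end{lemma}

\begin{proof}
Consider the circle $|\zeta-\Ei|=\frac\gamma2\cos\theta_0$. By Lemma~\ref{lem:BC} and compactness, $(\Hi^\theta-\zeta)^{-1}$ is bounded uniformly for $\zeta$ on this circle and $|\theta|\leq\theta_0$. From \eqref{eq:loc} and \eqref{eq:elliptic} we deduce that
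$$\|\psi\|=\|\Lambda_\rho\psi\|\leq C\|(H(\rho)^\theta-\zeta)\psi\|+C\rho^{-1}\|\psi\|.$$
So, for $R$ large, the circle is in the resolvent set of $\Hh(r)$ for all $r\in S(\theta_0,R)$. The Riesz projection $\widehat\Pi(r)$ is holomorphic on this connected set and has constant rank. For large real $r$ the circle encloses exactly the eigenvalues $\Ei+\lambda_j(r)$, so the rank is $d$. The required extension is
\begin{equation}\label{eq:trace}
s_k(r)=\tr\big((\Hh(r)-\Ei)^k\,\widehat\Pi(r)\big).
\end{equation}
It is a sum of $d$ numbers of modulus at most $\gamma^k$.
\end{proof}

\subsection{Gevrey estimates}

We call $\cA$ the set of functions $f(r)$, defined for large $r$, with the following property. For every $\theta<\pi/2$ there are $\eps,C>0$ such that $F(w)=f(1/w)$ extends holomorphically to $\Sigma(\theta,\eps)$ and satisfies there
$$|F^{(n)}|\leq C^{n+1}n!^2\qquad\text{for all }n\geq0.$$
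Since $\Sigma(\theta,\eps)$ is convex, each $F^{(n)}/n!$ has a limit $b_n$ at $0$, and Taylor's formula gives
\begin{equation}\label{eq:gevrey}
\Big|f(r)-\sum_{n<K}b_nr^{-n}\Big|\leq C^{K+1}K!\,|r|^{-K}\qquad\text{on }S(\theta,1/\eps).
\end{equation}
The following properties of this Gevrey class are standard.

\begin{lemma}\label{lem:A}
Let $f,g_1,\dots,g_l\in\cA$.
\begin{enumerate}
\item[(a)] If $f(r)=O(r^{-K})$ on the real axis for all $K$, then for each $\theta<\pi/2$ we have $|f(r)|\leq Ce^{-c|r|}$ in some $S(\theta,R)$.
\item[(b)] If $f(r)=O(r^{-n})$ on the real axis, then $r^nf\in\cA$.
\item[(c)] If $\Phi$ is holomorphic near $(g_1(\infty),\dots,g_l(\infty))$, then $\Phi(g_1,\dots,g_l)\in\cA$. In particular $\cA$ is an algebra.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) all the $b_n$ vanish, and we take $K=\lfloor|r|/(eC)\rfloor$ in \eqref{eq:gevrey}. For (b) we use $n$ times the formula $F(w)/w=\int_0^1F'(tw)\,dt$, valid if $F(0)=0$. For (c), Leibniz' rule shows that
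$$\|F\|=\sum_{n\geq0}\frac{t^n}{n!^2}\sup_{\Sigma(\theta,\eps)}|F^{(n)}|$$
is a Banach algebra norm. The norms of the functions $g_i(1/w)-g_i(\infty)$ tend to $0$ as $t,\eps\to0$. We may therefore insert them in the Taylor series of $\Phi$.
\end{proof}

We will use twice the \emph{two-constants theorem}~\cite[Sec.~4.3]{Ra}, in the following form. Given a bounded domain in $\C$, a segment in it and a compact subset, there is a $\beta>0$ such that every holomorphic function bounded by $1$ on the domain, and by $\eta\leq1$ on the segment, is bounded by $\eta^\beta$ on the compact subset.

\begin{lemma}\label{lem:sk}
The power sums $s_k$ belong to $\cA$.
\end{lemma}

\begin{proof}
Let $\theta<\theta'<\theta''<\pi/2$, $F(w)=s_k(1/w)$ and $F_L=\tr(M_L^k)$. For large $L$, the function $u\mapsto(F-F_L)(u/L)$ is holomorphic and uniformly bounded on $\Sigma(\theta'',1)$, by Lemma~\ref{lem:holo}. By \eqref{eq:approx} it is $O(e^{-cL})$ on $(0,1)$. Hence it is $O(e^{-c\beta L})$ for $1/8\leq|u|\leq3/4$, $|\arg u|\leq\theta'$. Given a small $w$ with $|\arg w|<\theta$, we choose the dyadic $L$ with $1/4<L|w|\leq1/2$. Cauchy's estimate gives
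$$|(F-F_L)^{(n)}(w)|\leq Cn!\,(CL)^ne^{-c\beta L}\leq C_1^{n+1}n!^2,$$
and we conclude with \eqref{eq:gevL}.
\end{proof}

\subsection{The lowest group of eigenvalues}

Since the $\lambda_j$ are ordered, the indices $j$ with $a_{j,n}=a_n$ for all $n<k$ form an interval $\{1,\dots,d_k\}$. The sequence $d_k$ is non-increasing, hence equal to some $d_*\geq1$ for large $k$. We define
\begin{equation}\label{eq:W0}
\boxed{W_0=\frac1{d_*}\sum_{j=1}^{d_*}\lambda_j,\qquad J=W-W_0.}
\end{equation}
Then $J(r)$ is the smallest root of
$$Q(r,X)=\prod_{j=1}^{d_*}\big(X-\lambda_j(r)+W_0(r)\big).$$

\begin{lemma}\label{lem:split}
The function $W_0$ and the coefficients of $Q$ belong to $\cA$. For $R$ large, the roots of $Q(r,\cdot)$ are bounded by $Ce^{-c|r|}$ on $S(\pi/4,R)$.
\end{lemma}

\begin{proof}
For $j\leq d_k$ let $\mu_{j,k}=r^k\big(\lambda_j-\sum_{n<k}a_nr^{-n}\big)$. We show by induction on $k$ that $Q_k=\prod_{j\leq d_k}(X-\mu_{j,k})$ has its coefficients in $\cA$. For $k=0$ this follows from Lemma~\ref{lem:sk} and Newton's identities.

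Assume that it holds for $k$. By \eqref{eq:series}, $\mu_{j,k}(r)\to a_{j,k}$, and this limit equals $a_k$ exactly for $j\leq d_{k+1}$. For a small fixed circle around $a_k$ and large $r$, we thus have
$$\sum_{j\leq d_{k+1}}(\mu_{j,k}-a_k)^l=\frac1{2\pi i}\oint(X-a_k)^l\,\frac{\partial_XQ_k}{Q_k}\,dX.$$
The right side is a holomorphic function of the coefficients of $Q_k$ near their limits, so it is in $\cA$ by Lemma~\ref{lem:A}(c). The left side equals $r^{-l}\sum_{j\leq d_{k+1}}\mu_{j,k+1}^l=O(r^{-l})$. By Lemma~\ref{lem:A}(b) the power sums of the roots of $Q_{k+1}$ are in $\cA$, and hence so are its coefficients.

Now take $k$ with $d_k=d_*$. Since $1/r\in\cA$, every symmetric polynomial in $\lambda_1,\dots,\lambda_{d_*}$ is in $\cA$. This applies to $W_0$ and to the coefficients of $Q$. For $j\leq d_*$ the function $\lambda_j-W_0$ decays faster than any power of $r$. By Lemma~\ref{lem:A}(a), all coefficients of $Q$ but the leading one are exponentially small in a sector $S(\pi/4,R)$, and then so are its roots.
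\end{proof}

\subsection{The first two derivatives}

We now prove (ii). By the definition of $d_*$ and Lemma~\ref{lem:split}, there is a $K\geq1$ such that, for large real $r$, the $d_*$ lowest eigenvalues of $\Hh(r)$ are within $Ce^{-cr}$ of $E(r)$, while the rest of the spectrum is above $E(r)+4r^{-K}$. Fix such an $r$. On the circle $|\zeta-E(r)|=2r^{-K}$ we have $\|(\Hh(r)-\zeta)^{-1}\|\leq r^K$. For complex $s$ in the disc $|s-r|<r^{-K}$, the identity
$$\Hh(s)-\Hh(r)=\Big(\frac{r^2}{s^2}-1\Big)r^{-2}T+\Big(\frac rs-1\Big)r^{-1}V_1$$
and \eqref{eq:elliptic} give
$$\big\|(\Hh(s)-\Hh(r))(\Hh(r)-\zeta)^{-1}\big\|\leq C\,\frac{|s-r|}r\,r^K\leq\frac Cr.$$
Hence the Riesz projection $\Pi(s)$ of $\Hh(s)$ for this circle is holomorphic in the disc. Since the circle has length $4\pi r^{-K}$, we have
$$\|\Pi(s)-\Pi(r)\|\leq C/r,\qquad\|\Hh(s)\Pi(s)\|\leq C.$$
For real $s$, the energy $E(s)$ is continuous and cannot cross the circle. So $\Pi(s)$, which has rank $d_*$, is the spectral projection for the $d_*$ lowest eigenvalues.

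Let $\psi$ be any normalized ground state of $\Hh(r)$, and put
$$g(s)=\frac{\langle\psi,\Hh(s)\Pi(s)\psi\rangle}{\langle\psi,\Pi(s)\psi\rangle}-\Ei-W_0(s),$$
the scalar product being linear in its second argument. This function is holomorphic in the disc and bounded uniformly in $r$. For real $s$ it is a convex combination of the numbers $\lambda_j(s)-W_0(s)$, $j\leq d_*$. On the real diameter we therefore have
$$g\geq J,\qquad g(r)=J(r),\qquad|g|\leq Ce^{-cr}.$$
After rescaling the disc, the two-constants theorem and Cauchy's estimate give
$$|g''(r)|\leq Cr^{2K}e^{-c\beta r}\leq C_1e^{-c_1r},$$
with constants independent of $r$.

Let $u(r)=J(r)-2C_1c_1^{-2}e^{-c_1r}$. We have shown that at every large $r$ the continuous function $u$ is touched from above by a smooth function with negative second derivative. This implies that $u$ is concave. Otherwise $u$ minus an affine function would have an interior local minimum, at which the second derivative of the touching function would be non-negative. Concavity gives the existence of $u'_\pm$ and
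$$u(r+1)-u(r)\leq u_+'(r)\leq u'_-(r)\leq u(r)-u(r-1).$$
Since $u=O(e^{-cr})$, we get $u'_\pm=O(e^{-cr})$. Finally, $-u''$ is a non-negative measure whose mass on $[r,\infty)$ is $u'_-(r)$. This proves \eqref{eq:main2}.

\subsection{Higher derivatives}

We turn to (iii). If $X_1,\dots,X_{d_*}$ are the roots of $Q(r,\cdot)$, let
$$D_l(r)=\sum_{\substack{A\subset\{1,\dots,d_*\}\\|A|=l}}\ \prod_{\substack{i,j\in A\\i<j}}(X_i-X_j)^2,\qquad1\leq l\leq d_*.$$
These are symmetric polynomials in the roots, so $D_l\in\cA$, and $D_1=d_*$. At a point with exactly $l$ distinct roots, $D_{l'}=0$ for $l'>l$, whereas $D_l\neq0$ because its non-zero terms are all equal. Let $\nu$ be the largest index such that $D_\nu$ does not vanish identically. By the identity theorem, there are at most $\nu$ distinct roots at every point of the sector, and exactly $\nu$ where $D_\nu\neq0$.

Fix $R_1$ so large that the half-strip $\{\Re s\geq R_1,\ |\Im s|\leq1\}$ lies in the sector of Lemma~\ref{lem:split}. We define $\cZ$ as the set of real parts of the zeros of $D_\nu$ in this half-strip. It is locally finite.

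Let $r\geq R_1+1$, $r\notin\cZ$. The open disc of center $r$ and radius $\min\{1,\dist(r,\cZ)\}$ contains no zero of $D_\nu$. As the number of distinct roots is constant there, no multiple root splits, and each root is locally given by a contour integral as the mean of its cluster. The disc being simply connected, the distinct roots are $\nu$ holomorphic functions on it. On the real diameter they are real and never meet, so one of them coincides with $J$. It is bounded by $Ce^{-cr}$ on the disc, and \eqref{eq:main3} is Cauchy's estimate.

It remains to count the zeros. Let $\pi/4<\theta<\pi/2$ and $\kappa=\pi/(2\theta)$. For some $R_\theta$, the function $D_\nu$ is bounded and holomorphic on $\{|\arg(s-R_\theta)|<\theta\}\subset S(\theta,R_\theta)$. The map $s\mapsto y=(s-R_\theta)^\kappa$ sends this set conformally onto the right half-plane. There, the zeros of a bounded holomorphic function which is not identically zero satisfy Blaschke's condition
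$$\sum\frac{\Re y}{1+|y|^2}<\infty.$$
For $s\to\infty$ in the half-strip, the summand is asymptotic to $(\Re s)^{-\kappa}$. Hence $\sum_{t\in\cZ}t^{-\kappa}<\infty$, and $\kappa$ can be taken arbitrarily close to $1$.

\subsection{Conclusion of the proof of Theorem~\ref{thm:main}}

In the next section we show, using only Section~\ref{sec:matrix}, that there is a $p\leq6$ with $a_n=0$ for $n<p$ and $a_p<0$. By Lemma~\ref{lem:split}, $W_0$ satisfies \eqref{eq:gevrey} with $b_n=a_n$ and $\theta=\pi/4$. Cauchy's estimate on the disc $|s-r|\leq r/2$ gives \eqref{eq:main1}. Combining it with \eqref{eq:main2}, we find for large $r$
$$W'_\pm(r)=\frac{p|a_p|}{r^{p+1}}+O\Big(\frac1{r^{p+2}}\Big)>0,\qquad W''\leq-\frac{p(p+1)|a_p|}{r^{p+2}}+\frac C{r^{p+3}}<0,$$
the second inequality being one between measures. Thus $W$ is strictly increasing and strictly concave.\qed

\section{Proof of Theorem~\ref{thm:lead}}\label{sec:lead}

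Let $M_n$ be defined by \eqref{eq:Mn}. In view of \eqref{eq:eig}, we have to find the first non-zero matrix $M_p$ and to show that its lowest eigenvalue is negative.

By \eqref{eq:ML}, $M_1=Pf_1P$, which equals $-m^2$ on the part of $G$ in the $m$th summand. If \eqref{eq:neutral} fails, this gives $p=1$ and $a_1<0$.

From now on we assume \eqref{eq:neutral} and work in the summand $m=0$, which is invariant under $H_L(w)$. Expand $v(y-x)=|e_1+y-x|^{-1}=\sum v_{l,l'}(x,y)$ into polynomials which are homogeneous of degree $l$ in $x$ and $l'$ in $y$. This function is harmonic in each variable, so $v_{l,l'}\in\cH_l\otimes\cH_{l'}$. Taking $x,y$ parallel to $e_1$ shows that $v_{l,l'}(e_1,e_1)=(-1)^{l'}\binom{l+l'}l\neq0$. The terms with $l=0$ or $l'=0$ cancel in \eqref{eq:I}, and therefore
\begin{equation}\label{eq:fn}
f_n=\sum_{\substack{l,l'\geq1\\l+l'=n-1}}\ \sum_{i\leq N_1<j}v_{l,l'}(z_i,z_j),\quad
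Pf_nP=\sum_{\substack{l,l'\geq1\\l+l'=n-1}}(\cM_{1,l}\otimes\cM_{2,l'})(v_{l,l'}).
\end{equation}
For fixed $L$ we now have $\|I_L(w)\|=O(|w|^3)$. The Neumann series gives $\Pi_LP=P-R^\bot I_LP+O(|w|^6)$, hence $X_L=1+O(|w|^6)$ and
$$M_L(w)=PI_LP-PI_LR^\bot I_LP+O(|w|^9).$$
We identify the Taylor coefficients and let $L\to\infty$, using the exponential decay of the elements of $G$. This proves \eqref{eq:Mp}, as well as
\begin{equation}\label{eq:M7}
M_7=Pf_7P-Pf_3R^\bot f_4P-Pf_4R^\bot f_3P.
\end{equation}

For $l\geq1$, the space $\cH_l$ is a non-trivial irreducible representation of $SO(3)$, and $\cM_{j,l}$ intertwines it with the action by conjugation on the operators on $G_j$. By Schur's lemma, $\cM_{j,l}$ is either zero or injective, and the invariant linear form $\tr\cM_{j,l}$ vanishes. From \eqref{eq:fn} we deduce three facts:
\begin{itemize}
\item $\tr Pf_nP=0$ for all $n$;
\item $Pf_nP=0$ for $n\leq\ell_1+\ell_2$;
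\item $Pf_nP\neq0$ for $n=\ell_1+\ell_2+1<\infty$, because only the term $(l,l')=(\ell_1,\ell_2)$ remains, and a tensor product of injective maps is injective.
\end{itemize}
If $\ell_1+\ell_2\leq4$, the first non-zero matrix is thus $M_{\ell_1+\ell_2+1}$. It is Hermitian with trace zero, so its lowest eigenvalue is negative.

If $\ell_1+\ell_2\geq5$, then $M_n=0$ for $n\leq5$. For $0\neq\Psi\in G$ the function $f_3\Psi$ is orthogonal to $G$, and it is not zero because $f_3$ is a non-zero polynomial. Hence $\tr M_6=-\tr Pf_3R^\bot f_3P<0$, which gives $p=6$ and $a_6<0$. If $\ell_1+\ell_2\geq6$, then also $Pf_6P=0$, and $a_6=-\sigma$.

Finally, $\cM_{j,l}(Y)$ commutes with all unitary spin transformations which leave $G_j$ invariant. If $G_j$ is irreducible, it is a multiple of the identity with trace zero, so that $\ell_j=\infty$.\qed

\section{Proof of Theorem~\ref{thm:sym}}

Let $\alpha$ be an irreducible representation of $\Gamma$ which occurs in $G$, and let $P^\alpha$ denote the projection onto its isotypic component. Let $\lambda^\alpha_1\leq\lambda_2^\alpha\leq\cdots$ be the eigenvalues of $H(r)-\Ei$ on $\Ran P^\alpha P_r$. Since the unitary $U$ in Lemma~\ref{lem:ML} intertwines the actions of $\Gamma$, we have $W=\min_\alpha\lambda_1^\alpha$. For the same reason, \eqref{eq:approx}, \eqref{eq:eig} and \eqref{eq:series} hold for the $\lambda_j^\alpha$, with the matrices restricted to $P^\alpha G$. Inserting $P^\alpha$ in the trace \eqref{eq:trace} and in $F_L$, we obtain Lemmas~\ref{lem:holo} and~\ref{lem:sk} for their power sums. The proof of Lemma~\ref{lem:split} uses only \eqref{eq:series} and Lemma~\ref{lem:sk}. Hence the mean of those $\lambda_j^\alpha$ which have the same asymptotic series as $\lambda_1^\alpha$ belongs to $\cA$.

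By \eqref{eq:eig}, the numbers $r^p\lambda_j^\alpha(r)$ converge to the eigenvalues of $M_p$ on $P^\alpha G$. If $\alpha$ does not occur in $G_*$, it follows that $\lambda_1^\alpha>W$ for large $r$. If $\alpha$ occurs exactly once in $G_*$, then at most $\dim\alpha$ of the $\lambda_j^\alpha$ have the same series as $\lambda_1^\alpha$. On the other hand, $\lambda_1^\alpha$ has multiplicity at least $\dim\alpha$. The mean above is then $\lambda_1^\alpha$ itself, and $\lambda_1^\alpha\in\cA$.

Under the assumption of (i), $W$ is therefore the minimum of finitely many elements of $\cA$ for large $r$. Those whose series differs from that of $W$ are eventually larger than $W$ and can be discarded. The others satisfy \eqref{eq:main1}, by \eqref{eq:gevrey} and Cauchy's estimate. Two real-analytic functions either coincide or meet at isolated points. So, on each side of any given point, $W$ agrees locally with one of these functions. This proves (i). In case (ii) only one $\alpha$ occurs in $G_*$, and $W=\lambda_1^\alpha$.

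In case (iii), Schur's lemma shows that $SO(3)$ acts on $G_1$ by a character, hence trivially. The space $G_2$ is the tensor product of an irreducible representation of $SO(3)$ with one of $SU(q)$. The former contains each character of $SO(2)$ at most once. By the Clebsch--Gordan formula, a tensor product of two irreducible representations of $SU(2)$ contains each spin at most once. Thus $G$ has no multiplicities under $SO(2)\times SU(q)$, and a fortiori $G_*$ has none under $\Gamma$. So (i) applies.

Since $\ell_1=\infty$, Section~\ref{sec:lead} gives $p=6$, $a_6=-\sigma$ and $Pf_7P=0$. The inversion $z\mapsto-z$ acts as a scalar on each $G_j$, again by Schur's lemma. It commutes with $R^\bot$, while $f_3$ is even and $f_4$ is odd. Hence $M_7=0$ by \eqref{eq:M7}, and $a_7=0$ by \eqref{eq:eig}. Formula \eqref{eq:spin} is now \eqref{eq:termwise} with $K=8$.\qed

\end{document}
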